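\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\g{\mathfrak{g}}
\def\dev{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Local Hamiltonian structures of integrable lattices]{Local Hamiltonian structures of integrable lattices and holomorphic vector fields}
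\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of local Hamiltonian structures of an integrable differential-difference system, with no restriction on their order or on the number of components. Suppose that the system has a Lax matrix satisfying three nondegeneracy conditions, and consider the local skewadjoint operators for which its conservation laws are in involution. We prove that they are all Hamiltonian and mutually compatible, and that they embed linearly in the holomorphic vector fields on the curve of the spectral parameter. Hence there are at most three independent ones if the curve is rational, at most one if it is elliptic, and none in higher genus. The Toda, Volterra and Landau--Lifshitz lattices have exactly three, two and one, respectively.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential-difference equation of evolutionary type gives the time derivatives of $\ell$ fields $u^i_n$, placed at the sites $n\in\Z$, as functions of their values at nearby sites. The best known example with $\ell=2$ is the Toda lattice
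\begin{equation}\label{eq:toda}
\dot u=u(v_1-v),\qquad \dot v=u-u_{-1}.
\end{equation}
Such a system is Hamiltonian if it can be written as $\dot u=K\,\delta h/\delta u$, where the operator $K$ defines a Poisson bracket on local functionals. We call $K$ \emph{local} if it is a Laurent polynomial in the shift $\cS\colon u^i_n\mapsto u^i_{n+1}$. The Toda lattice has the two local structures
\begin{equation}\label{eq:todaK}
\begin{split}
K_0&=\begin{pmatrix}0&u(\cS-1)\\(1-\cS^{-1})\circ u&0\end{pmatrix},\\
K_1&=\begin{pmatrix}u(\cS-\cS^{-1})\circ u&u(\cS-1)\circ v\\ v(1-\cS^{-1})\circ u&u\cS-\cS^{-1}\circ u\end{pmatrix},
\end{split}
\end{equation}
and a third one, $K_2=K_1K_0^{-1}K_1$ \cite{Kup,Sur}.

Compatible Hamiltonian structures are a basic source of integrability \cite{Mag}, and this has motivated a series of classification results. Dubrovin described the operators of order $(-1,1)$ with invertible leading coefficient \cite{Dub}; a complete proof is in \cite{DGV}. De Sole, Kac, Valeri and Wakimoto treated scalar operators up to order five \cite{DSKVW1}. Casati and Valeri \cite{CV} found normal forms for two-component nearest neighbour operators. They also computed the Poisson cohomology of $K_0$, extending the scalar result of \cite{CW}, and used it to study bi-Hamiltonian pairs. These classifications all bound the order of the operator.

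The examples show a pattern which these results do not explain: on a lattice, local structures are scarce. The $R$-matrix constructions give a linear, a quadratic and a cubic bracket \cite{LP,OR}, and stop there. Many lattices in the survey \cite{KMW} have a single known local structure, and Carpentier, Mikhailov and Wang remark that the Volterra lattice is the only nonlinear scalar equation known to them with a local pair \cite{CMW}. For differential equations, by contrast, the coupled KdV systems of Antonowicz and Fordy have arbitrarily many local structures \cite{AF}.

In this paper we prove that the scarcity is forced. We start from a Lax matrix $L$, of any size, whose spectral parameter runs over a compact Riemann surface. We require $L$ to be
\begin{itemize}
\item \emph{simple}: the logarithmic derivatives of its transfer matrices span a simple Lie algebra, modulo the centre;
\item \emph{hyperbolic}: at some point its formal Floquet multipliers have different orders, which is how it produces local conservation laws;
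\item \emph{faithful}: a variation of finitely many fields is detected by the transfer matrices.
\end{itemize}
The parameter can always be reduced to a canonical minimal curve $\Sigma$ (Lemma~\ref{lem:red}). Let $\cP$ be the space of all local skewadjoint operators for which the conservation laws of $L$ are in involution. We show (Theorem~\ref{thm:main}) that $\cP$ consists of mutually compatible Hamiltonian operators, and that there is a canonical linear embedding
$$
\cP\hookrightarrow H^0(\Sigma,T_\Sigma).
$$
Thus $\dim\cP$ is at most $3$, $1$ or $0$ according as the genus of $\Sigma$ is $0$, $1$ or larger. In particular, a local bi-Hamiltonian pair needs a rational spectral parameter, and its fourth bracket is never local (Corollary~\ref{cor:pair}).

The result is a counterpart of the trichotomy of Belavin and Drinfeld \cite{BD}: a nonzero element of $\cP$ is rational, trigonometric or elliptic according as its vector field has a double zero, two simple zeros or none. Here, however, no Yang--Baxter equation, constant $r$-matrix or ultralocality is assumed. A one-form without zeros is the input of known constructions of integrable chains \cite{CWY,HM}, whereas Lax chains exist in every genus \cite{Kri}. We prove that this input is necessary for locality. Two further ideas have precedents. Babelon and Viallet showed, in finite dimensions, that involution of the eigenvalues is equivalent to the existence of an $r$-matrix \cite{BV}; we need a local and rational version, which is an algebraic analogue of Liv\v{s}ic's theorem \cite{Liv}. The logarithmic derivatives we use are a lattice form of Marvan's characteristic element \cite{Mar}; see \cite{Igo} for gauge invariants of semi-discrete Lax representations.

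The paper is organized as follows. In Section~\ref{sec:lax} we attach to a Lax matrix its Lie algebra, its conservation laws and its minimal curve. In Section~\ref{sec:r} we construct the $r$-matrix of an element of $\cP$ and find its poles. In Section~\ref{sec:main} we prove the main theorem, and in Section~\ref{sec:eg} we determine $\cP$ for three classical lattices.

\section{Lax matrices and difference modules}\label{sec:lax}

\subsection{Difference functions and local poly-vectors}
For an index $a=(i,n)$, with $1\leq i\leq\ell$ and $n\in\Z$, we write $|a|=n$, $a+1=(i,n+1)$ and $\dev_a=\dev/\dev u^i_n$. We fix an algebra of difference functions \cite{DSKVW1} without zero divisors, and assume that the elements of its fraction field killed by all the $\dev_a$ are the complex numbers. Let $\FF$ be the algebraic closure of this field. The $\dev_a$ and $\cS$ extend to $\FF$, with $\cS\dev_a=\dev_{a+1}\cS$, and each element is killed by all but finitely many $\dev_a$. Looking at the last site on which an element depends, one sees that an element fixed by a nonzero power of $\cS$ lies in $\C$, and that
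\begin{equation}\label{eq:one}
1\notin(\cS-1)\FF .
\end{equation}

For an irreducible complex projective variety $Y$, we let $\cS$ and $\dev_a$ act on the function field $\FF(Y)$ trivially on $\C(Y)$. A subvariety of $Y_\FF$ fixed by a nonzero power of $\cS$ is defined over $\C$, because the ratios of its Chow coordinates are fixed. Likewise, the $\cS$-invariant elements of $\FF(Y)$ are those of $\C(Y)$.

A \emph{local functional} is a class $h=\int f$ in $\FF/(\cS-1)\FF$. Its variational derivative is the sequence $(\delta h)_a=\sum_n\dev_a\cS^nf$. A \emph{local $p$-vector} is a skewsymmetric array $\Theta_{a_1\dots a_p}\in\FF$ which vanishes when two of the sites are far apart and satisfies $\cS\Theta_{a_1\dots a_p}=\Theta_{a_1+1\dots a_p+1}$. We set
$$
\Theta(h_1,\dots,h_p)=\int\sum_{|a_1|=0}\;\sum_{a_2,\dots,a_p}\Theta_{a_1\dots a_p}(\delta h_1)_{a_1}\cdots(\delta h_p)_{a_p}.
$$
A local skewadjoint operator $P=\sum_lP_l\cS^l$ is the same as the $2$-vector $P_{(i,m),(j,n)}=\cS^mP^{ij}_{n-m}$, and its bracket is $\{h_1,h_2\}_P=P(h_1,h_2)$. The Schouten bracket of two such operators is the $3$-vector
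$$
[P,Q]_{abc}=\sum_d\bigl(P_{ad}\,\dev_dQ_{bc}+Q_{ad}\,\dev_dP_{bc}\bigr)+\text{cyclic}.
$$
The operator $P$ is Hamiltonian when $[P,P]=0$, and $P,Q$ are compatible when $[P,Q]=0$ \cite{CW,DSKVW2}. We recall the standard identity
\begin{equation}\label{eq:schouten}
[P,Q](h_1,h_2,h_3)=\pm\bigl(\{h_1,\{h_2,h_3\}_Q\}_P+\{h_1,\{h_2,h_3\}_P\}_Q+\text{cyclic}\bigr).
\end{equation}
It only uses the symmetry of $\dev_b(\delta h_j)_a$, so it also holds for functionals $\int\log f$.

\subsection{The Lie algebra of a Lax matrix}
A \emph{difference module} over $\FF(Y)$ is a finite-dimensional vector space $M$ with a bijective semilinear map $\cS$. In a basis $e$, written as a row, we have $\cS e=eL$ for an invertible matrix $L$. We call $M$ \emph{constant} if it has a basis in which the entries of $L$ lie in $\FF$. A \emph{connection} along a derivation $\dev$ is an additive map $\nabla$ with $\nabla(fm)=\dev(f)m+f\nabla m$.

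\begin{lemma}\label{lem:conn}
There are unique connections $\nabla^\pm_a$ along $\dev_a$ such that, for every $m\in M$, we have $\nabla^\pm_a\cS^{\mp n}m=0$ for $n\gg0$. They satisfy $\cS\nabla_a^\pm=\nabla^\pm_{a+1}\cS$. They commute with morphisms and are compatible with tensor products, duals and field extensions $\FF(Y)\subset\FF(Y')$.
\end{lemma}
\begin{proof}
We have $\cS^{n+1}e=(\cS^ne)\,\cS^nL$, and $\dev_a\cS^nL=0$ for $n$ far from $|a|$. Hence the connection which kills the basis $\cS^{\mp n}e$ does not depend on $n\gg0$. It kills $\cS^{\mp n}m$ for $n\gg0$, since the coordinates of $m$ depend on finitely many variables. Uniqueness is clear, and the other assertions follow from the defining property.
\end{proof}

We define the linear maps
$$
A_a=\nabla^+_a-\nabla^-_a\in\End M,\qquad\text{so that}\quad \cS A_a\cS^{-1}=A_{a+1}.
$$
Let $T=L_nL_{n+1}\cdots L_q$ be a transfer matrix, where $L_j=\cS^jL$ and $n\ll|a|\ll q$. Then $A_a$ has matrix $(\dev_aT)T^{-1}$ in the basis $\cS^ne$.

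By Lemma~\ref{lem:conn}, the $A_a$ preserve every submodule, kill every $\cS$-invariant element and commute with every morphism. Their span $\g(M)$ is a submodule of $\End M$. It is therefore stable under $\ad A_a$, so it is a Lie algebra.

Let $\Sigma$ be a smooth complex projective curve. A \emph{Lax matrix} is a matrix $L\in GL_m(\FF(\Sigma))$, or equivalently the module $M$ it defines. Its poles may depend on the fields. We let $\g$ be the quotient of $\g(M)$ by its centre, and keep the notation $A_a$ for the images in $\g$.

\begin{definition}
The Lax matrix $L$ is \emph{simple} if $\g$ is an absolutely simple Lie algebra. It is \emph{faithful} if the elements $A_a\in\g$ are linearly independent over $\FF$.
\end{definition}

From now on $L$ is simple, and we only use the difference module $\g$. The shift is an automorphism of its bracket, the elements $A_a$ span it, $\cS A_a=A_{a+1}$, and $\nabla_a^+-\nabla^-_a=\ad A_a$ on $\g$. A submodule of $\g$ is an ideal, so $\g$ is irreducible, also after a field extension. We denote by $\kappa$ the Killing form and by $\Omega\in\g\otimes\g$ its inverse. An $\cS$-invariant element of $\g\otimes\g$ is killed by all the $A_a$, so it lies in $\C(\Sigma)\Omega$.

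\subsection{Slopes and conservation laws}\label{sec:slopes}
Let $\FF'$ be $\FF$, or a field $\FF(y_1,\dots,y_p)$ with new constants $y_j$. We use the slope decomposition of difference modules \cite[Chapter 14]{Ked}. Every difference module $\hat M$ over $\FF'((t))$, with $\cS t=t$, splits uniquely as
$$
\hat M=\bigoplus_{\nu\in\mathbb{Q}}M_\nu,
$$
where the submodule $M_\nu$ contains an $\FF'[[t]]$-lattice $\Lambda_\nu$ with $\cS^q\Lambda_\nu=t^{q\nu}\Lambda_\nu$ for some $q\geq1$. Morphisms preserve the slopes $\nu$, and slopes add in tensor products. An element $m$ has only positive (negative) slopes if and only if $\cS^nm\to0$ for $n\to+\infty$ ($n\to-\infty$).

We write $\pi_\nu$ for the projections, and $\pi_+$ for the projection onto $M_+=\bigoplus_{\nu>0}M_\nu$. Let $\vartheta$ be the determinant of the matrix of $\cS$ in a basis of $M_+$. Its valuation is $\sum_{\nu>0}\nu\dim M_\nu$.

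\begin{lemma}\label{lem:slope}
Let $\hat M$ be obtained from a module $M$ through an embedding $\FF(Y)\subset\FF'((t))$ compatible with $\cS$ and the $\dev_a$.
\begin{enumerate}[(a)]
\item If $m\in\hat M$ is $\cS$-invariant, then $\pi_0A_am=0$ for all $a$.
\item The lattice $\Lambda_\nu$ is preserved by all the maps $\pi_\nu A_a$.
\item We have $\tr(\pi_+A_a)=\sum_n\dev_a\cS^n\log\vartheta$.
\item If a derivation $X$ of $\FF'((t))$ commutes with $\cS$, and $\hat M$ has a connection along $X$ commuting with $\cS$, then $X\log\vartheta\in(\cS-1)\FF'((t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The connection $\nabla_a^\pm$ kills a fixed basis of $M$ when $\pm|a|\gg0$. Moreover, $\dev_af\to0$ for each $f\in\FF'((t))$ as $|a|\to\pm\infty$. Hence
\begin{equation}\label{eq:decay}
\nabla^\pm_am\to0\quad\text{as }|a|\to\pm\infty,\qquad m\in\hat M .
\end{equation}

(a) We have $\cS^n\nabla_a^\pm m=\nabla^\pm_{a+n}m$. By \eqref{eq:decay}, $\nabla^+_am$ has only positive slopes and $\nabla^-_am$ only negative ones.

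(b) The maps $D_a^\pm=\pi_\nu\nabla_a^\pm$ are connections on $M_\nu$. By \eqref{eq:decay}, for $\pm|a|\gg0$ they send a basis of $\Lambda_\nu$ into $\Lambda_\nu$, so they preserve $\Lambda_\nu$. Since $\cS^qD^\pm_a=D^\pm_{a+q}\cS^q$ and $\cS^q\Lambda_\nu=t^{q\nu}\Lambda_\nu$, they preserve it for every $a$. So does $D_a^+-D_a^-$.

(c) Let $\gamma^\pm_a$ be the trace of the matrix of $\pi_+\nabla^\pm_a$ in the basis of $M_+$ which defines $\vartheta$. The relation $\cS\nabla^\pm_a=\nabla^\pm_{a+1}\cS$ gives
$$
\cS\gamma_a^\pm=\gamma^\pm_{a+1}+\dev_{a+1}\log\vartheta .
$$
Iterating and using \eqref{eq:decay}, we find $\gamma^+_a=\sum_{n<0}\dev_a\cS^n\log\vartheta$ and $\gamma_a^-=-\sum_{n\geq0}\dev_a\cS^n\log\vartheta$. Their difference is $\tr(\pi_+A_a)$.

(d) The same computation for the given connection yields $\cS\gamma=\gamma+X\log\vartheta$.
\end{proof}

Let $x\in\Sigma$ be a complex point and $t\in\C(\Sigma)$ a local parameter at $x$. We apply the above to $\hat\g=\g\otimes\FF((t))=\bigoplus_\nu\g_\nu$. This is a grading of the Lie algebra, and $\kappa$ pairs $\g_\nu$ with $\g_{-\nu}$. Since derivations are inner, the grading is given by $\ad\gamma$ for some $\gamma\in\g_0$. In particular, $\g_0\neq0$.

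\begin{definition}
The point $x$ is \emph{hyperbolic} if $\hat\g$ has a nonzero slope. The Lax matrix is \emph{hyperbolic} if it has a hyperbolic point.
\end{definition}

From now on $L$ is hyperbolic. We fix a hyperbolic point and write the determinant of $\cS$ on $\g_+$ as $\vartheta=t^\mu\vartheta_0\exp\sum_{k\geq1}t^kf_k$, where $\mu>0$. The \emph{conservation laws of $L$} are
$$
H_0=\int\log\vartheta_0,\qquad H_k=\int f_k\quad(k\geq1).
$$
These are functionals of the kind usually obtained by formal diagonalisation \cite{Mik}. By Lemma~\ref{lem:slope}(c),
\begin{equation}\label{eq:grad}
\sum_{k\geq0}t^k(\delta H_k)_a=\varpi(A_a),\qquad\text{where}\quad\varpi(y)=\tr(\pi_+\ad y).
\end{equation}
The functional $\varpi\in\hat\g^*$ is $\cS$-invariant. It is nonzero, because $\varpi(\gamma)=\mu$.

\begin{remark}
Let $X=\sum_bX_b\dev_b$ be an evolutionary vector field with a zero curvature representation $X(L)=L\,\cS U-UL$. The connection $D$ along $X$ with $De=eU$ commutes with $\cS$. It satisfies $[D,A_a]=-\sum_b(\dev_aX_b)A_b$, so it acts on $\g$. By Lemma~\ref{lem:slope}(d), all the $H_k$ are conserved by $X$.

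The $H_k$ have unbounded order. Otherwise $(\nabla_b^+\varpi)(A_a)=\dev_b\varpi(A_a)=0$ for $|a|\ll|b|$. These $A_a$ span $\g$, so $\nabla^+_b\varpi=0$, and similarly $\nabla^-_b\varpi=0$. Then $\varpi$ would vanish on $[\g,\g]=\g$.
\end{remark}

\begin{lemma}\label{lem:const}
There is no nonzero morphism between $\g$ and a constant module, in either direction. In particular, $\g$ has no nonzero $\cS$-stable subspace of finite dimension over $\FF$.
\end{lemma}
\begin{proof}
The module $\g$ is irreducible and has a nonzero slope, while all the slopes of a constant module vanish. For a subspace $U$ as in the statement, consider the morphism $U\otimes_\FF\FF(\Sigma)\to\g$.
\end{proof}

\subsection{The minimal curve}
A Lax matrix can be pulled back along any covering of curves. We now remove this redundancy, which is present for instance when there is a reduction group. Choose a basis of $\g$ among the $A_a$, and let $k_0\subset\FF(\Sigma)$ be generated over $\FF$ by the coordinates of all the $A_a$ in this basis.

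\begin{lemma}\label{lem:red}
There is a finite map $\Sigma\to\Sigma_0$ of smooth complex projective curves such that $k_0=\FF(\Sigma_0)$. The $k_0$-span of the $A_a$ is an $\cS$-stable $k_0$-form of the Lie algebra $\g$.
\end{lemma}
\begin{proof}
The field $k_0$ is the field of definition over $\FF$ of the space of linear relations among the $A_a$. So it does not depend on the chosen basis, and it is $\cS$-stable. By Lemma~\ref{lem:const}, $k_0\neq\FF$. Thus $k_0$ corresponds to a finite map $\phi$, of some degree $d$, from $\Sigma_\FF$ to a curve over $\FF$.

The divisor $\{\phi(z)=\phi(w)\}$ in $\Sigma_\FF\times\Sigma_\FF$ is $\cS$-stable, hence defined over $\C$. So is the map $z\mapsto\phi^{-1}(\phi(z))$ to the $d$-th symmetric power of $\Sigma$. Its image has function field $k_0$, and we let $\Sigma_0$ be the normalisation of the image. Finally, the $k_0$-span of the $A_a$ is a difference module over $k_0$, so it is stable under $\nabla_a^+-\nabla_a^-=\ad A_a$.
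\end{proof}

Passing to $\Sigma_0$ affects neither hyperbolicity, nor faithfulness, nor the linear span of the $\delta H_k$. We call $\Sigma_0$ the \emph{minimal curve} of $L$, and \emph{we assume $\Sigma=\Sigma_0$ until the end of Section~\ref{sec:main}}. For a nonconstant rational map $z\colon Y\dashrightarrow\Sigma$, we denote by $\g(z)$ and $A_a(z)$ the pullbacks to $\FF(Y)$.

\begin{lemma}\label{lem:sep}
Let $z_1,\dots,z_p\colon Y\dashrightarrow\Sigma$ be nonconstant, and let $W=\g(z_1)\otimes\dots\otimes\g(z_p)$. If $z_j$ differs from all the other maps, then $\g(W)$ contains $\g(z_j)$, acting on the $j$-th factor. In that case $W$ has no nonzero $\cS$-invariant element.
\end{lemma}
\begin{proof}
An isomorphism of modules $\g(z_i)\cong\g(z_j)$ conjugates $\ad A_a(z_i)$ to $\ad A_a(z_j)$. The two families then satisfy the same linear relations, so $z_i=z_j$ by minimality.

Now $\g(W)$ is the span of the elements $(A_a(z_1),\dots,A_a(z_p))$ in $\bigoplus_i\g(z_i)$. It is a submodule of a direct sum of irreducible modules. It projects onto $\g(z_j)$, which is not isomorphic to any other summand, so it contains $\g(z_j)$. An $\cS$-invariant element of $W$ is killed by $\g(W)$, hence by $\g(z_j)$, and so it is zero.
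\end{proof}

\section{The \texorpdfstring{$r$}{r}-matrix of a local operator}\label{sec:r}

\subsection{Existence}
Let $z_1,\dots,z_p$ be the projections of $\Sigma^p$, where $p\geq2$, and let $W_p=\g(z_1)\otimes\dots\otimes\g(z_p)$. To a local $p$-vector $\Theta$ we associate
$$
c_\Theta=\sum_{|a_1|=0}\;\sum_{a_2,\dots,a_p}\Theta_{a_1\dots a_p}\,A_{a_1}(z_1)\otimes\dots\otimes A_{a_p}(z_p)\in W_p .
$$
A \emph{primitive} of $\Theta$ is an element $r\in W_p$ such that
\begin{equation}\label{eq:prim}
(\cS-1)r=c_\Theta .
\end{equation}
By Lemma~\ref{lem:sep} there is at most one. For $p=2$ we call it the \emph{$r$-matrix}. Indeed, suppose that $L$ depends on one site, $\g(M)$ has trivial centre and the bracket is ultralocal. Then \eqref{eq:prim} reads
\begin{equation}\label{eq:skl}
\{L(z_1)\overset{\otimes}{,}L(z_2)\}=\bigl(L(z_1)\otimes L(z_2)\bigr)\,\cS r-r\,\bigl(L(z_1)\otimes L(z_2)\bigr),
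\end{equation}
which is Sklyanin's relation when the matrix $r$ does not depend on the fields.

\begin{proposition}\label{prop:exist}
A local $p$-vector $\Theta$ has a primitive if and only if $\Theta(H_{k_1},\dots,H_{k_p})=0$ for all $k_1,\dots,k_p\geq0$.
\end{proposition}
\begin{proof}
Let $t_j=t(z_j)$, where $t$ is the local parameter at the chosen hyperbolic point. The functional $\Pi=\varpi(t_1)\otimes\dots\otimes\varpi(t_p)$ is nonzero and $\cS$-invariant. By \eqref{eq:grad}, $\Pi(c_\Theta)\in\FF[[t_1,\dots,t_p]]$ is a generating series of densities for the functionals $\Theta(H_{k_1},\dots,H_{k_p})$. If $r$ is a primitive, then $\Pi(c_\Theta)=(\cS-1)\Pi(r)$ in $\FF((t_1))\cdots((t_p))$, and these functionals vanish.

Conversely, suppose that $\Pi(c_\Theta)=(\cS-1)g$ with $g\in\FF[[t_1,\dots,t_p]]$. Consider the module
$$
\widetilde W=W_p\oplus\FF(\Sigma^p)\,\varepsilon,\qquad \cS\varepsilon=\varepsilon+c_\Theta .
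$$
The elements of $\g(\widetilde W)$ map $\widetilde W$ into $W_p$, because the quotient module is trivial. Restriction maps $\g(\widetilde W)$ onto $\g(W_p)$, which equals $\bigoplus_j\g(z_j)$ by Lemma~\ref{lem:sep}. An element of the kernel is determined by its value on $\varepsilon$. This identifies the kernel with an $\cS$-stable subspace of $W_p$, hence with a subrepresentation of $\bigoplus_j\g(z_j)$. Since $W_p$ is an irreducible representation, the kernel is $0$ or $W_p$.

We exclude the second case. Substitute $t_j=y_jt$ and extend scalars to $\FF(y_1,\dots,y_p)((t))$. Extend $\Pi$ to a functional $\widetilde\Pi$ on $\widetilde W$ by $\widetilde\Pi(\varepsilon)=g$. Then $\widetilde\Pi$ is $\cS$-invariant. By Lemma~\ref{lem:slope}(a), applied to $\widetilde W^*$, the functional $\widetilde\Pi\circ E$ has no component of slope $0$, for every $E\in\g(\widetilde W)$. If $E$ is in the kernel and $E\varepsilon=w$, then $\widetilde\Pi\circ E=\Pi(w)\,\varepsilon^*$, where $\varepsilon^*$ is the coefficient of $\varepsilon$. But $\varepsilon^*$ is $\cS$-invariant, so it has slope $0$. Hence $\Pi(w)=0$. As $\Pi\neq0$, the kernel is not $W_p$.

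Therefore $\g(\widetilde W)\cong\bigoplus_j\g(z_j)$ is semisimple. By complete reducibility, the vectors of $\widetilde W$ killed by $\g(\widetilde W)$ form a line complementary to $W_p$. This line is $\cS$-stable, so its unique element of the form $\varepsilon-r$ is $\cS$-invariant. This is equation \eqref{eq:prim}.
\end{proof}

\subsection{Poles}
We call \emph{fibres} the divisors $\{z_j=\text{const}\}$ in $\Sigma_\FF^p$, where the constant is any $\FF$-point. Poles of elements of $W_p$ are computed in the tensor power of a basis of $\g$. Away from the fibres, they do not depend on this basis.

\begin{proposition}\label{prop:poles}
Let $r$ be the primitive of a local $p$-vector.
\begin{enumerate}[(a)]
\item If $p=3$, all the poles of $r$ are fibres.
\item If $p=2$, the only other possible pole is a simple pole along the diagonal. For a nonconstant $t\in\C(\Sigma)$ and $t_j=t(z_j)$, we have
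\begin{equation}\label{eq:res}
(t_1-t_2)\,r\big|_{z_1=z_2}=v\,\Omega,\qquad v\in\C(\Sigma),
\end{equation}
and the rational vector field $v\,\dev_t$ on $\Sigma$ does not depend on $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Along a prime divisor which is not a fibre, $c_\Theta$ is regular and the matrix of $\cS$ is regular and invertible. By \eqref{eq:prim}, $\cS$ permutes the finitely many polar divisors of $r$ of this kind. So each of them, say $Z$, is defined over $\C$. Multiply $r$ by the appropriate power of an equation of $Z$ in $\C(\Sigma^p)$ and restrict to $Z$. The result is a nonzero $\cS$-invariant element of $W_p|_Z$.

By Lemma~\ref{lem:sep}, each $z_j|_Z$ then coincides with some other $z_i|_Z$. For $p=3$ this makes all three equal, which is impossible on a surface. For $p=2$ it means that $Z$ is the diagonal, and the leading coefficient of $r$ lies in $\C(\Sigma)\Omega$.

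Suppose that this pole has order $j\geq2$, and let $t$ be the local parameter at the hyperbolic point. Then $(t_1-t_2)^jr$ is $\cS$-invariant modulo $(t_1-t_2)^2$. Use $\kappa$ to view it as a map $\g(z_1)\to\g(z_2)$, and divide it by its scalar value on the diagonal. Modulo $(t_1-t_2)^2$, its matrix in a basis $e$ is then $1+(t_2-t_1)\Gamma$. If $\cS e=eG$, invariance gives
$$
\Gamma G=\dev_tG+G\,\cS\Gamma .
$$
This says that the connection along $\dev_t$ with $e\mapsto-e\Gamma$ commutes with $\cS$. By Lemma~\ref{lem:slope}(d), the series $\dev_t\log\vartheta=\mu t^{-1}+\dots$ lies in $(\cS-1)\FF((t))$. Since $\mu>0$, this contradicts \eqref{eq:one}. So the pole is at most simple, and \eqref{eq:res} holds. The last assertion follows from the chain rule.
\end{proof}

\section{Local Hamiltonian structures and vector fields}\label{sec:main}

Let $\cP$ be the complex vector space of local skewadjoint operators $P$, of any order and with coefficients in $\FF$, such that
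$$
\{H_j,H_k\}_P=0\qquad\text{for all }j,k\geq0 .
$$
By Proposition~\ref{prop:exist}, these are the operators which have an $r$-matrix $r_P$. In particular, $\cP$ does not depend on the chosen hyperbolic point. We denote by $v_P$ the rational vector field attached to $r_P$ by \eqref{eq:res}. It depends linearly on $P$.

\begin{theorem}\label{thm:main}
Let $L$ be a simple, hyperbolic and faithful Lax matrix, with minimal curve $\Sigma$.
\begin{enumerate}[(a)]
\item Every element of $\cP$ is Hamiltonian, and any two are compatible.
\item The map $P\mapsto v_P$ embeds $\cP$ in the space of holomorphic vector fields on $\Sigma$.
\end{enumerate}
Hence $\dim\cP\leq3$ if $\Sigma$ is rational, $\dim\cP\leq1$ if $\Sigma$ is elliptic, and $\cP=0$ if $\Sigma$ has genus at least $2$.
\end{theorem}

We prove the theorem in two steps. The first is local on $\Sigma$ and shows that $v_P$ has no poles; it does not use faithfulness. The second shows that a primitive whose only poles are fibres must come from the zero poly-vector.

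\subsection{Holomorphy}
Let $x\in\Sigma$ be any complex point, with local parameter $t$, and let $\mathcal O=\FF[[t]]$. We write $A_a^0=\pi_0A_a\in\g_0$ and
$$
N_x=\sum_a\mathcal O\,A^0_a\subset\g_0 .
$$

\begin{lemma}\label{lem:N}
The module $N_x$ is an $\cS$-stable lattice in $\g_0$, and $\kappa(N_x,N_x)\subset\mathcal O$.
\end{lemma}
\begin{proof}
It is clear that $N_x$ is $\cS$-stable and spans $\g_0$. On $\g_\nu$ we have $\pi_\nu\ad A_a=\ad A^0_a$. By Lemma~\ref{lem:slope}(b), $\ad N_x$ preserves the lattice $\bigoplus_\nu\Lambda_\nu$ of $\hat\g$. So $N_x$ is finitely generated, because $\ad$ is injective, and $\tr(\ad y\,\ad y')\in\mathcal O$ for $y,y'\in N_x$.
\end{proof}

\begin{proposition}\label{prop:hol}
For $P\in\cP$, the vector field $v_P$ is regular at $x$. It vanishes at $x$ if $\kappa$ is degenerate on $N_x/tN_x$.
\end{proposition}
\begin{proof}
Write $r=r_P$ and $N=N_x$. We first expand in $t_2$ only, keeping the first variable rational. Let $k=\FF(\Sigma)$ be the function field of the first factor, and let
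$$
r'=(1\otimes\pi_0)r .
$$
Its space contains the $\cS$-stable $k[[t_2]]$-lattice generated by the tensors $y\otimes y'$, with $y\in\g(z_1)$ and $y'\in N$. The element
$$
(\cS-1)r'=\sum_{|a|=0}\sum_bP_{ab}\,A_a(z_1)\otimes A^0_b
$$
lies in this lattice. If $r'$ did not, its leading polar coefficient in $t_2$ would be a nonzero $\cS$-invariant element of $\g\otimes_\FF(N/tN)$. This would give a nonzero morphism from the constant module $(N/tN)^*\otimes_\FF k$ to $\g$, against Lemma~\ref{lem:const}. So $r'$ lies in the lattice.

Now let $r^0=(\pi_0\otimes\pi_0)r$, and write it in the tensor square of a basis of $N$. Its coefficients lie in the fraction field of $\FF[[t_1,t_2]]$. By Proposition~\ref{prop:poles}, their denominators are products of powers of $t_1$ and $t_2$ and of at most one factor $t_1-t_2$. The operator $\pi_0\otimes1$ does not involve $t_2$, so by the previous paragraph no factor $t_2$ occurs. The same argument with the two variables exchanged shows that no factor $t_1$ occurs. Hence the coefficients of $(t_1-t_2)r^0$ lie in $\FF[[t_1,t_2]]$.

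We set $t_1=t_2$ and use \eqref{eq:res}. The tensor $(\pi_0\otimes\pi_0)\Omega$ is the inverse of $\kappa|_{\g_0}$. So, if $B$ is the Gram matrix of $\kappa$ on $N$ and $v_P=v\,\dev_t$, the matrix $vB^{-1}$ has entries in $\mathcal O$. By Lemma~\ref{lem:N}, so does $B$. Their product is $v$ times the identity of $N\neq0$, and therefore $v\in\mathcal O$. If $v$ is a unit, then $B$ is invertible over $\mathcal O$.
\end{proof}

\subsection{Injectivity and the Jacobi identity}
A rational function on $\Sigma^p_\FF$ whose poles are fibres is regular on $U^p$ for some affine open set $U$. It is thus a finite sum of products of functions of one variable. So an element of $W_p$ whose poles are fibres belongs to the tensor power $\g^{\otimes p}$ taken \emph{over $\FF$}. In the next lemma all tensor products are over $\FF$.

\begin{lemma}\label{lem:rank}
Let $L$ be faithful and $p\geq2$. Suppose that $B_a\in\g^{\otimes(p-1)}$ satisfy $\cS B_a=B_{a+1}$, and that
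$$
\sum_{|a|=0}A_a\otimes B_a=(\cS-1)\rho,\qquad\rho\in\g^{\otimes p}.
$$
Then $B_a=0$ for all $a$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the $\FF$-span of the $A_a$. The image $\bar\rho$ of $\rho$ in $(\g/\mathfrak a)\otimes\g^{\otimes(p-1)}$ is $\cS$-invariant. The smallest $\FF$-subspace of $\g$ containing the last tensor factor of $\bar\rho$ is finite-dimensional and $\cS$-stable. By Lemma~\ref{lem:const} it is zero, so $\bar\rho=0$.

We can therefore write $\rho=\sum_aA_a\otimes\rho_a$, with finitely many nonzero $\rho_a$. By faithfulness, $\cS\rho_{a-1}-\rho_a$ equals $B_a$ for $|a|=0$ and vanishes for $|a|\neq0$. The latter relations force every $\rho_a$ to vanish, and so $B_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a local $p$-vector $\Theta$ has a primitive whose poles are fibres. By Lemma~\ref{lem:rank},
$$
\sum_{a_2,\dots,a_p}\Theta_{aa_2\dots a_p}A_{a_2}\otimes\dots\otimes A_{a_p}=0\qquad\text{for all }a .
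$$
By faithfulness, $\Theta=0$.

Let $P,Q\in\cP$. By \eqref{eq:schouten}, the $3$-vector $[P,Q]$ vanishes on the $H_k$. It has a primitive by Proposition~\ref{prop:exist}, and the poles of this primitive are fibres by Proposition~\ref{prop:poles}(a). Hence $[P,Q]=0$, which proves (a).

The vector field $v_P$ has complex coefficients, so it is holomorphic by Proposition~\ref{prop:hol}. If $v_P=0$, the poles of $r_P$ are fibres by Proposition~\ref{prop:poles}(b), and $P=0$. This proves (b). The bounds are the dimensions of $H^0(\Sigma,T_\Sigma)$.
\end{proof}

\subsection{Bi-Hamiltonian pairs}
For a local operator $P$ we write $PA$ for the $\g$-valued sequence $\sum_bP_{ab}A_b$.

\begin{corollary}\label{cor:pair}
Under the assumptions of Theorem~\ref{thm:main}, let $K_0,K_1\in\cP$ be linearly independent.
\begin{enumerate}[(a)]
\item The curve $\Sigma$ is rational, the function $\lambda=v_{K_1}/v_{K_0}$ has degree $1$ or $2$, and $K_1A=\lambda K_0A$.
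\item Suppose that $K_0$ is invertible as a matrix of rational difference operators, and let $R=K_1K_0^{-1}$. If $f$ is a nonzero polynomial and $f(R)K_0$ is local, then $\deg f\cdot\deg\lambda\leq2$.
\end{enumerate}
In particular, $R^jK_0$ is nonlocal for every $j\geq3$.
\end{corollary}
\begin{proof}
(a) The first two claims follow from Theorem~\ref{thm:main}, since a holomorphic vector field on $\mathbb P^1$ has two zeros. The element $\rho=r_{K_1}-\lambda(z_2)r_{K_0}$ has no pole on the diagonal, so its poles are fibres. Apply Lemma~\ref{lem:rank} to $\rho$, with $B=K_1A-\lambda K_0A$.

(b) The operator $P=f(R)K_0$ is skewadjoint, and
$$
P-f(\lambda)K_0=g(R,\lambda)(K_1-\lambda K_0),\qquad g(y,\lambda)=\frac{f(y)-f(\lambda)}{y-\lambda}.
$$
By the Ore property, there is a nonzero $Q\in\FF[\cS,\cS^{-1}]$ such that $Q\,g(R,\lambda)$ is local. By (a), $Q$ annihilates the sequence $B=PA-f(\lambda)K_0A$.

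The sequences with entries in $\FF(\Sigma)$ annihilated by $Q$ form a constant module of finite dimension, with shift $(\cS\psi)_a=\cS\psi_{a-1}$. The map $\xi\mapsto(\xi(B_a))_a$ is a morphism from $\g^*\cong\g$ to this module, so $B=0$ by Lemma~\ref{lem:const}. Hence $f(\lambda(z_2))\,r_{K_0}$ is an $r$-matrix for $P$, and $v_P=f(\lambda)v_{K_0}$ is holomorphic. So $f(\lambda)$ has at most two poles, counted with multiplicity.
\end{proof}

\section{Examples}\label{sec:eg}

We verify the assumptions for three lattices. In each case the known local brackets attain the bound, so they span $\cP$. Here $\Sigma$ is the curve on which $L$ is given, and $\Sigma_0$ is the minimal curve.

\subsection{Toda lattice}
A Lax matrix for \eqref{eq:toda} is
\begin{equation}\label{eq:Ltoda}
L=\begin{pmatrix}z-v&-u\\1&0\end{pmatrix},\qquad z\in\mathbb P^1 .
\end{equation}
In the basis $\cS e$, the maps $A_a$ for the variables $u_{-1}$, $u$ and $u_1$ are nonzero multiples of
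$$
\begin{pmatrix}u&0\\z-v&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&v_1-z\\0&0\end{pmatrix}.
$$
They span $\mathfrak{gl}_2$ modulo scalars, so $L$ is simple.

Let $y=z+O(1)$ be the Laurent series at $z=\infty$ which solves $y=z-v-u/\cS y$. The line spanned by $e\,(y,1)^T$ is $\cS$-stable with multiplier $\cS y$, and the quotient has multiplier $u/\cS y$. So $z=\infty$ is hyperbolic, and we can take $\vartheta=u/(\cS y)^2$. The $H_k$ are thus the coefficients of $\int(\log u-2\log(y/z))$, which are the usual Toda Hamiltonians.

Finally, a relation $\sum_aX_aA_a=0$ over $\FF$ means that the derivation $X=\sum_aX_a\dev_a$ kills the class of $T=L_n\cdots L_q$ in $PGL_2$, where $[n,q)$ contains the support of $X$. Then $X$ kills the ratio of the entries in the first column of $T$, which is the continued fraction
$$
z-v_n-\cfrac{u_n}{z-v_{n+1}-\cfrac{u_{n+1}}{z-v_{n+2}-\cdots}}\;.
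$$
Expanding at $z=\infty$, we find successively that $X$ kills $v_n,u_n,v_{n+1},\dots$. So $L$ is faithful.

The Toda Hamiltonians are in involution for the operators \eqref{eq:todaK} and for $K_2$ \cite{Kup,Sur}. By Theorem~\ref{thm:main},
$$
\cP=\C K_0\oplus\C K_1\oplus\C K_2 .
$$

\subsection{Volterra lattice}
The equation $\dot u=u(u_1-u_{-1})$ has the Lax matrix \eqref{eq:Ltoda} with $v=0$. The same arguments show that it is simple, hyperbolic and faithful.

At $z=0$ the matrix $L$ is regular, invertible and antidiagonal. So all the slopes vanish there, and every $A_a$ is regular with a diagonal value. Hence $N_0$ is a proper sublattice of $\mathfrak{sl}_2(\FF[[z]])$, and its Gram determinant is not a unit. This property is unchanged on passing to the minimal curve. By Proposition~\ref{prop:hol}, all the $v_P$ vanish at the image of $z=0$, and so $\dim\cP\leq2$. Thus $\cP$ is spanned by the well-known quadratic and cubic brackets \cite{FT}.

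\subsection{Lattice Landau--Lifshitz model}
Sklyanin's Lax matrix \cite{Skl,FT} can be written as
$$
L=s^0+\sum_{\alpha=1}^3\omega_\alpha(z)\,s^\alpha\sigma_\alpha,\qquad\omega_\alpha^2=\wp(z)-e_\alpha .
$$
Here the $\sigma_\alpha$ are the Pauli matrices, and $\Sigma$ is the elliptic curve with function field $\C(\omega_1,\omega_2,\omega_3)$. At each site we take the symplectic leaf
$$
\sum_\alpha(s^\alpha)^2=1,\qquad(s^0)^2+\sum_\alpha e_\alpha(s^\alpha)^2=\beta,\qquad\beta\notin\{e_1,e_2,e_3\}.
$$
Then $\ell=2$, and $\det L=\beta-\wp(z)$ does not depend on the fields, so the $A_a$ are traceless.

For a tangent vector $X$ to the leaf we have
$$
\tr\bigl((XL)L^{-1}\bigr)^2=-2\det(XL)/\det L .
$$
This quadratic form has rank $2$, because the coefficient of $-\wp$ in $\det(XL)$ is the metric of the unit sphere. On a proper subalgebra of $\mathfrak{sl}_2$ the trace form has rank at most $1$. So $L$ is simple.

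Let $x$ be a point with $\wp(x)=\beta$. The matrices $L_n(x)$ have rank one. Their products are nonzero, as one sees by taking equal spins with $s^0\neq0$. Since $\det L$ has a simple zero at $x$, the slopes of $M$ there are $0$ and $1$. So $x$ is hyperbolic.

Suppose that a derivation $X$, supported on the sites $n,\dots,q$, kills $T=L_n\cdots L_q$. The image of $T(x)$ is the image of $L_n(x)$. Since $L_n(-x)$ is the adjugate of $L_n(x)$, the image of $T(-x)$ is the kernel of $L_n(x)$. These two lines determine $s_n$ up to sign, so $X$ kills $s_n$. By induction $X=0$, and $L$ is faithful.

Sklyanin's ultralocal bracket satisfies \eqref{eq:skl}, with $r$ a nonzero constant multiple of $\sum_\alpha\omega_\alpha(z_1-z_2)\,\sigma_\alpha\otimes\sigma_\alpha$. By the first part of the proof of Proposition~\ref{prop:exist}, it belongs to $\cP$. By uniqueness of the $r$-matrix, its vector field on $\Sigma_0$ lifts to a nonzero multiple of $\dev_z$ on $\Sigma$. A zero of a holomorphic vector field lifts to a zero under any covering, so $\Sigma_0$ is elliptic. By Theorem~\ref{thm:main}, $\cP$ is spanned by Sklyanin's bracket. The hierarchy therefore has no second local Hamiltonian structure, of any order.

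\section{Final remarks}

We have shown that locality of a lattice Poisson bracket imposes holomorphy on the curve of the spectral parameter. The reason is that the $r$-matrix gives integrality of the inverse Killing form, multiplied by $v_P$, on a lattice where the Killing form itself is integral. Some nondegeneracy assumption is unavoidable: the quadratic conservation laws of the linear equation $\dot u=u_1-u_{-1}$ are in involution for all the operators $\cS^n-\cS^{-n}$.

Theorem~\ref{thm:main} does not say which holomorphic vector fields occur. Proposition~\ref{prop:hol} gives a necessary condition at each point, which is sharp in the examples above. It would be interesting to know for which Lax matrices local conditions of this kind are sufficient, since this would give a construction of all the local brackets of a hierarchy.

Finally, our operators are Hamiltonian structures of the hierarchy, in the sense that the conservation laws are in involution. We have not proved that invariance under a single flow implies this property. We have also left aside Lax matrices with a solvable Lie algebra.

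\begin{thebibliography}{99}

\bibitem{AF} M.~Antonowicz, A.~P.~Fordy, \emph{Coupled KdV equations with multi-Hamiltonian structures}, Physica D 28 (1987), 345--357.

\bibitem{BV} O.~Babelon, C.-M.~Viallet, \emph{Hamiltonian structures and Lax equations}, Phys. Lett. B 237 (1990), 411--416.

\bibitem{BD} A.~A.~Belavin, V.~G.~Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982), 159--180.

\bibitem{CMW} S.~Carpentier, A.~V.~Mikhailov, J.~P.~Wang, \emph{PreHamiltonian and Hamiltonian operators for differential-difference equations}, arXiv:1808.02957.

\bibitem{CV} M.~Casati, D.~Valeri, \emph{Multi-component Hamiltonian difference operators}, arXiv:2412.11772.

\bibitem{CW} M.~Casati, J.~P.~Wang, \emph{A Darboux--Getzler theorem for scalar difference Hamiltonian operators}, arXiv:1810.08446.

\bibitem{CWY} K.~Costello, E.~Witten, M.~Yamazaki, \emph{Gauge theory and integrability, I}, ICCM Not. 6 (2018).

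\bibitem{DGV} M.~Dell'Atti, G.~Gubbiotti, P.~Vergallo, \emph{Discrete differential-geometric Poisson brackets: general theory and explicit constructions}, arXiv:2609.40049.

\bibitem{DSKVW1} A.~De Sole, V.~G.~Kac, D.~Valeri, M.~Wakimoto, \emph{Poisson $\lambda$-brackets for differential-difference equations}, arXiv:1806.05536.

\bibitem{DSKVW2} A.~De Sole, V.~G.~Kac, D.~Valeri, M.~Wakimoto, \emph{Local and non-local multiplicative Poisson vertex algebras and differential-difference equations}, arXiv:1809.01735.

\bibitem{Dub} B.~A.~Dubrovin, \emph{Differential-geometric Poisson brackets on a lattice}, Funct. Anal. Appl. 23 (1989), 131--133.

\bibitem{FT} L.~D.~Faddeev, L.~A.~Takhtajan, \emph{Hamiltonian methods in the theory of solitons}, Springer, 1987.

\bibitem{HM} J.~C.~Hurtubise, E.~Markman, \emph{Elliptic Sklyanin integrable systems for arbitrary reductive groups}, Adv. Theor. Math. Phys. 6 (2002), 873--978.

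\bibitem{Igo} S.~Igonin, \emph{The gauge action on semi-discrete Lax representations, its invariants, and Lax-Miura type constructions}, arXiv:2604.20830.

\bibitem{Ked} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem{KMW} F.~Khanizadeh, A.~V.~Mikhailov, J.~P.~Wang, \emph{Darboux transformations and recursion operators for differential-difference equations}, Theor. Math. Phys. 177 (2013), 1606--1654.

\bibitem{Kri} I.~Krichever, \emph{Integrable chains on algebraic curves}, in: Geometry, topology, and mathematical physics, Amer. Math. Soc. Transl. Ser.~2, 212 (2004).

\bibitem{Kup} B.~A.~Kupershmidt, \emph{Discrete Lax equations and differential-difference calculus}, Ast\'erisque 123 (1985).

\bibitem{LP} L.-C.~Li, S.~Parmentier, \emph{Nonlinear Poisson structures and $r$-matrices}, Comm. Math. Phys. 125 (1989), 545--563.

\bibitem{Liv} A.~N.~Liv\v{s}ic, \emph{Cohomology of dynamical systems}, Math. USSR Izv. 6 (1972), 1278--1301.

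\bibitem{Mag} F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. 19 (1978), 1156--1162.

\bibitem{Mar} M.~Marvan, \emph{On zero-curvature representations of partial differential equations}, in: Differential geometry and its applications (Opava, 1992), 103--122.

\bibitem{Mik} A.~V.~Mikhailov, \emph{Formal diagonalisation of Lax--Darboux schemes}, arXiv:1512.07664.

\bibitem{OR} W.~Oevel, O.~Ragnisco, \emph{$R$-matrices and higher Poisson brackets for integrable systems}, Physica A 161 (1989), 181--220.

\bibitem{Skl} E.~K.~Sklyanin, \emph{Some algebraic structures connected with the Yang--Baxter equation}, Funct. Anal. Appl. 16 (1982), 263--270.

\bibitem{Sur} Yu.~B.~Suris, \emph{Integrable discretizations for lattice systems: local equations of motion and their Hamiltonian properties}, arXiv:solv-int/9709005.

\end{thebibliography}

\end{document}
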